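\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}

\title[Characteristic-free columns of decomposition matrices]{Characteristic-free columns of decomposition matrices for all $0$-increasing partitions}
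\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Few columns of the decomposition matrices of symmetric groups are known explicitly in blocks of large weight. We give a closed formula for every column labeled by a $0$-increasing partition, in the sense of Chuang, Miyachi and Tan. It holds for symmetric groups, Hecke algebras and $q$-Schur algebras over every field, and each non-zero graded entry is a power of $v$ times a product of Gaussian binomial coefficients. In a $p$-block of weight $w$ of a symmetric group this determines $\binom{w+p-2}{w}$ columns, including the $\binom{w+(p-3)/2}{w}$ found by Hemmer and Turek for odd $p$. As an application, we describe the columns of all $d$-balanced partitions. When the quantum characteristic is prime, we show that there are blocks of every weight in which no other column is independent of the field.
\end{abstract}

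\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Let $\FF$ be a field, let $q\in\FF^\times$, and let $e\geq2$ be minimal with $1+q+\dots+q^{e-1}=0$. For partitions $\lambda,\mu$ of the same size, let $d_{\lambda\mu}=[\Delta(\lambda'):L(\mu')]$ be the decomposition number of the $q$-Schur algebra over $\FF$. For $e$-regular $\mu$ this is the decomposition number $[S^\lambda:D^\mu]$ of the Hecke algebra. The symmetric group in characteristic $p$ is the case $q=1$, $e=p$. We write $d_{\lambda\mu}(v)$ for the $v$-decomposition number, which is recalled in Section~\ref{sec:prelim}.

Hemmer and Turek \cite[Theorem~1.1]{HTa} determined the column of a $p$-regular partition $\mu$ for the symmetric group when $p$ is odd and all $p$-divisible hooks of $\mu$ have even arm length. We treat a much larger family of columns, for every $e$ and every field.

The \emph{beads} of a partition $\lambda$ are the integers $\lambda_j-j$ for $j\geq1$, and the other integers are its \emph{gaps}. An \emph{$e$-divisible hook} is a pair $(a,b)$ consisting of a gap $a$ and a bead $b>a$ with $a\equiv b\pmod e$. Its \emph{arm length} is the number of gaps strictly between $a$ and $b$. We say that it \emph{covers} the positions $a+e,a+2e,\dots,b$.

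If $\lambda$ has $e$-weight $w$, then one reaches its $e$-core by $w$ moves, each taking a bead from a position $n$ to $n-e$. Let $\omega(n)$ be the number of these moves that start at $n$, and list the starting positions, with multiplicity, as $n_1\leq\dots\leq n_w$. Let $z_\lambda(n)$ be the number of gaps among $n-e+1,\dots,n$, and put
\[
z(\lambda)=(z_\lambda(n_1),\dots,z_\lambda(n_w)).
\]
Following Chuang, Miyachi and Tan \cite{CMT}, we call $\lambda$ \emph{$0$-increasing} if $z(\lambda)$ is weakly increasing.

\begin{definition}\label{def:adm}
Let $\bs=(s_1\leq\dots\leq s_w)$ be a sequence of integers, and place the \emph{label} $s_j$ at the position $n_j$ of $\lambda$. A \emph{defect} of an $e$-divisible hook is a number obtained by choosing one label at each position it covers, adding these labels, and subtracting the arm length. We call $\lambda$ \emph{$\bs$-admissible} if every defect of every $e$-divisible hook is $0$ or $1$.

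In that case, let $\kappa(n)$ be the multiplicity of the smallest label at $n$. Let $D$ be the sum, over the $e$-divisible hooks, of the defect averaged over all choices of labels.
\end{definition}

Our Gaussian binomial coefficients $\gb{m}{k}$ are symmetric under $v\mapsto v^{-1}$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a $0$-increasing partition and let $|\lambda|=|\mu|$. If $\lambda$ has the same $e$-core as $\mu$ and is $z(\mu)$-admissible, then, for every field $\FF$,
\[
d_{\lambda\mu}=\prod_{n:\,\omega(n)>0}\binom{\omega(n)}{\kappa(n)}
\qquad\text{and}\qquad
d_{\lambda\mu}(v)=v^{D}\prod_{n:\,\omega(n)>0}\gb{\omega(n)}{\kappa(n)},
\]
where $\omega$, $\kappa$ and $D$ are computed in $\lambda$. Otherwise $d_{\lambda\mu}=0$ and $d_{\lambda\mu}(v)=0$.
\end{theorem}

For $d\geq2$, Turek \cite{Tur} calls a partition \emph{$d$-balanced} if $d$ divides the arm lengths of all its $e$-divisible hooks. The \emph{$d$-runner matrix} of $\lambda$ records, for $1\leq x<d$ and $0\leq y<e$, the number of $j$ with $\lambda_j\equiv x\pmod d$ and $\lambda_j-j\equiv y\pmod e$. For $d=2$ it is the odd sequence of \cite{HTa}. For $d$-balanced partitions, Theorem~\ref{thm:main} takes the following form.

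\begin{theorem}\label{thm:balanced}
Let $d\geq2$, let $\mu$ be $d$-balanced and let $|\lambda|=|\mu|$. For every field $\FF$,
\[
d_{\lambda\mu}=\begin{cases}1&\text{if $\lambda$ and $\mu$ have the same $e$-core and $d$-runner matrix;}\\0&\text{otherwise.}\end{cases}
\]
In the first case $d_{\lambda\mu}(v)=v^D$, where $D$ is the number of $e$-divisible hooks of $\lambda$ with arm length congruent to $-1$ modulo $d$.
\end{theorem}

The theorem of Hemmer and Turek is the ungraded statement for $d=2$, $q=1$, $e=p$ odd and $\mu$ $p$-regular. Our last result counts the columns in Theorem~\ref{thm:main}. It also shows that, for prime $e$, no formula independent of the field can give more columns in every block. Part (1) is due to Chuang, Miyachi and Tan \cite{CMT}.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Every block of weight $w$ contains $\binom{w+e-1}{w}$ $0$-increasing partitions, of which $\binom{w+e-2}{w}$ are $e$-regular.
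\item Let $e$ be prime. For each $w$ there is a block of weight $w$ in which the column of $\mu$ is the same for all $(\FF,q)$ of quantum characteristic $e$ only if $\mu$ is $0$-increasing.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=5$ and $w=3$ we obtain $20$ of the $40$ columns of a block of the symmetric group, where \cite{HTa} gives $4$. For fixed $w$ and $p\to\infty$, our proportion of the columns tends to $1$, and that of \cite{HTa} tends to $2^{-w}$. For $p=2$ we obtain one column in every block, whereas the even arm condition holds only for $2$-cores.
\end{remark}

\subsection{Outline of Proof}
Let $P(\mu)$ be the vector of the Fock space whose coefficients are the polynomials in Theorem~\ref{thm:main}. We find a divided power $f_i^{(c)}$ that sends a non-negative combination of vectors $P(\nu)$ with $|\nu|<|\mu|$ to $P(\mu)$ plus a combination of vectors $P(\pi)$ with $\pi\rhd\mu$. The extra terms are \emph{more} dominant than $\mu$, so by induction they can be subtracted in every characteristic.

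To find this identity, we first connect all admissible partitions to $\mu$ by sliding hooks along the abacus. We then place extra beads on two runners, beyond the last bead of $\mu$. The hooks ending at these beads give invariants of sliding, and the invariants tell us which $i$-nodes to remove. The coefficients are matched by the Vandermonde identity for Gaussian binomial coefficients.

\subsection{Literature background}

\subsubsection*{Decomposition numbers}
In characteristic zero the decomposition numbers can be computed recursively from the canonical basis \cite{LLT,LT,VV}. In characteristic $p$ they can be larger, even if $p$ exceeds the weight \cite{Wil,Spe}. Closed formulas are known in weight two \cite{Ric} and, in characteristic zero or greater than the weight, for RoCK blocks \cite{CT,LM,JLM}. Giannelli and Wildon \cite{GW} obtained sums of columns from twisted Foulkes modules, and \cite{HTa} refines their method. We do not use these modules, and we say nothing about the conjecture of \cite{HTa} on their summands.

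\subsubsection*{Balanced partitions}
Turek \cite{Tur} introduced $d$-runner matrices with the aim of describing decomposition columns, so the form of Theorem~\ref{thm:balanced} is anticipated there. In \cite{HTa,HTb}, the case $d>2$ and the extension to general Hecke algebras are described as work in progress of Gustavsson, Law, Putignano, Speyer and Turek. The fact that $d$-balanced partitions are $0$-increasing is observed in \cite{HTb}. Our slides and reverse slides are the algorithms A1 and A2 of \cite{Tur}, in the form used in \cite{HTa}. What we add to them is the transport of labels.

\subsubsection*{Increasing partitions}
Chuang, Miyachi and Tan \cite{CMT} introduced $z(\lambda)$. They computed $d_{\lambda\mu}(v)$, and hence the column of $\mu$ in characteristic zero, when successive entries of $z(\mu)$ increase by at least $4$. Theorem~\ref{thm:main} replaces $4$ by $0$ and allows any field. The columns in \cite{CMT} and \cite{HTa} are multiplicity-free, while ours need not be; see Example~\ref{ex:two}.

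\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the representation theory used for Theorem~\ref{thm:main}. Section~\ref{sec:labels} treats labelings and gives examples. Slides are studied in Section~\ref{sec:slides} and the extra beads in Section~\ref{sec:frames}. Section~\ref{sec:step} proves the inductive identity, and Section~\ref{sec:proofs} deduces the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
An \emph{abacus} is a division of $\mathbb Z$ into beads and gaps in which all sufficiently negative integers are beads and all sufficiently large ones are gaps; see \cite[Section~2.7]{JK}. The definitions above apply to any abacus. Its \emph{runners} are the residue classes modulo $e$. The words `before' and `after' refer to the order on $\mathbb Z$, and \emph{hook} means $e$-divisible hook from now on. A \emph{block} is the set of partitions with given $e$-core and size.

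Let $\epsilon(n)$ be $1$ if $n$ is a gap and $0$ if it is a bead, and let $g(n)=\sum_{x\leq n}\epsilon(x)$. Then $z(n)=g(n)-g(n-e)$. A hook $(a,b)$ has arm length $g(b)-g(a)$, which is the sum of $z$ over the positions it covers. Also
\begin{equation}\label{eq:drop}
z(n)-z(n-1)=\epsilon(n)-\epsilon(n-e).
\end{equation}

Let $\alpha(n)$ be the number of gaps among $n-e,n-2e,\dots$, and $\beta(n)$ the number of beads among $n,n+e,\dots$. Removing a hook $(a,b)$, that is, moving the bead $b$ to $a$, lowers $\alpha$ and $\beta$ by one at the covered positions, and lowers $g$ by one on $[a,b)$. Hence $\omega=\min(\alpha,\beta)$, and $\alpha-\beta$ depends only on the $e$-core $\gamma$. Moreover
\begin{equation}\label{eq:count}
\sum_{n>x}\omega_\lambda(n)=\sum_{j\geq0}\bigl(g_\lambda(x+je)-g_\gamma(x+je)\bigr).
\end{equation}
The difference $\alpha-\beta$ grows by one from $n$ to $n+e$. Exactly $\alpha(n)\beta(n)$ hooks cover $n$. We call $n$ \emph{active} if $\omega(n)>0$. By \eqref{eq:drop}, if $z(n)<z(n-1)$ then $z(n)=z(n-1)-1$ and $n$ is active.

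\begin{lemma}\label{le:span}
Let $\phi$ be a function from $\mathbb Z$ to an abelian group. If $\phi$ has sum zero over the positions covered by each hook, then it vanishes at every active position.
\end{lemma}

\begin{proof}
Let $a<b$ be the first gap and the last bead of a runner. For $a\leq n\leq b$ on this runner put $\chi(n)=\phi(a+e)+\dots+\phi(n)$. Then $\chi(n)=0$ if $n$ is a bead, and $\chi(n)=\chi(b)=0$ if $n$ is a gap.
\end{proof}

Given a residue $i$ and $n\equiv i\pmod e$, \emph{rung $n$} consists of the \emph{left} position $n-1$ and the \emph{right} position $n$. It has one of four types:
\[
\sA=(\text{bead},\text{gap}),\quad \sR=(\text{gap},\text{bead}),\quad \sB=(\text{bead},\text{bead}),\quad \sG=(\text{gap},\text{gap}).
\]
The rungs of types $\sA$ and $\sR$ correspond to the addable and removable $i$-nodes.

\subsection{Representation theory}
The Fock space has the partitions as a basis. The divided powers act on it by
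\begin{equation}\label{eq:f}
f_i^{(c)}\nu=\sum_C v^{N}\lambda,\qquad
N=\sum_{x\in C}\bigl(\#\{\sA\text{ rungs of }\lambda\text{ after }x\}-\#\{\sR\text{ rungs of }\nu\text{ after }x\}\bigr).
\end{equation}
Here $C$ runs over the sets of $c$ rungs of $\nu$ of type $\sA$, and $\lambda$ is obtained by changing them to $\sR$; see \cite{LLT}. We use three standard results.

\begin{enumerate}
\item[(R1)] There is a bar involution, semilinear for $v\mapsto v^{-1}$, which commutes with each $f_i^{(c)}$. For each $\mu$ there is a unique bar-invariant vector $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$ in $\mu+\sum_\lambda v\mathbb Z[v]\lambda$. It involves only partitions $\lambda\unlhd\mu$ \cite{LT}.
\item[(R2)] For $\FF=\mathbb C$ we have $d_{\lambda\mu}=d_{\lambda\mu}(1)$ \cite{VV}. Hence $d_{\lambda\mu}\geq d_{\lambda\mu}(1)$ for every field, by the existence of adjustment matrices \cite[Theorem~6.35]{Mat}.
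\item[(R3)] Put $\Phi(\mu)=\sum_\lambda d_{\lambda\mu}\lambda$. It equals $\mu$ plus less dominant terms. At $v=1$, the operator $f_i$ sends each $\Phi(\nu)$ to a non-negative combination of vectors $\Phi(\pi)$. This holds because the $\Phi(\mu)$ are the characters of the indecomposable projective modules, and $i$-induction preserves projectivity \cite{Jam}, \cite[Chapter~6]{Mat}.
\end{enumerate}

\section{Labelings}\label{sec:labels}

A \emph{labeling} of an abacus places $\omega(n)$ integers at each position $n$, so that no label exceeds a label at a later position. It is determined by its \emph{type} $\bs$, the increasing list of its labels. We call it \emph{admissible} if all defects are $0$ or $1$. In that case we put
\[
P_{\bs}(\lambda)=v^D\prod_{n:\,\omega(n)>0}\gb{\omega(n)}{\kappa(n)}.
\]
For a $0$-increasing partition $\mu$, let $\cE(\mu)$ be the set of $z(\mu)$-admissible partitions in its block, each with its labeling of type $z(\mu)$. Put
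\[
P(\mu)=\sum_{\lambda\in\cE(\mu)}P_{z(\mu)}(\lambda)\,\lambda .
\]
Note that $\mu\in\cE(\mu)$, with all defects zero.

\begin{lemma}\label{le:degree}
Let $\lambda$ be $\bs$-admissible. Two labels at the same position differ by at most $1$. If all defects are zero, then $\bs=z(\lambda)$ and $P_{\bs}(\lambda)=1$. Otherwise $P_{\bs}(\lambda)\in v\mathbb Z_{\geq0}[v]$.
\end{lemma}

\begin{proof}
The first claim holds because each active position is covered by a hook. The second follows from Lemma~\ref{le:span}. For the third, let $D_0\geq0$ be the sum of the least defects of the hooks. Then
\[
D=D_0+\sum_n\max(\alpha(n),\beta(n))\,(\omega(n)-\kappa(n)).
\]
The lowest degree in $\gb{\omega}{\kappa}$ is $-\kappa(\omega-\kappa)$. So $P_{\bs}(\lambda)$ has positive lowest degree unless $D_0=0$ and $\kappa=\omega$ everywhere.
\end{proof}

The next result goes back to \cite{CMT}. We include a proof, which follows their strategy of passing to a RoCK block. Let $\gamma_0<\dots<\gamma_{e-1}$ be the first gaps on the runners of an $e$-core. We call its block of weight $w$ \emph{spread} if $\gamma_{j+1}-\gamma_j>2(w+1)e$ for all $j$. Spread blocks are RoCK blocks, and they exist for every $w$.

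\begin{proposition}\label{pr:bijection}
In a block of weight $w$, the map $\mu\mapsto z(\mu)$ is a bijection from the $0$-increasing partitions to the weakly increasing sequences of length $w$ with entries in $\{0,\dots,e-1\}$.
\end{proposition}

\begin{proof}
In a spread block, an active position $n$ on the runner of $\gamma_j$ has $z(n)=j+\epsilon(n)$. The last active position of a runner is a bead. So $\mu$ is $0$-increasing if and only if all its active positions are beads. There is exactly one such configuration of each weight on each runner, which proves the result for spread blocks.

Any two $e$-cores are related by a sequence of interchanges of adjacent runners. It therefore suffices to show that such an interchange preserves the number of partitions in the block with a given weakly increasing $z$.

Fix $i$, and consider a family of partitions that differ only by changes between $\sA$ and $\sR$. The function $z$ is constant in the family except at left positions. Consider the members with $x$ rungs $\sA$ and $y$ rungs $\sR$. They lie in one block, and they have the same $\omega(n-1)+\omega(n)$ in each rung $n$, because $\alpha(n-1)+\alpha(n)$ is constant in the family. Interchanging the two runners exchanges $x$ and $y$ and preserves these sums.

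By \eqref{eq:drop}, a $0$-increasing member has the following property: in the rungs from the first left gap to the last left bead, no right gap precedes a right bead. Given this property, every active left position has $z(n-1)=z(n)$, except in at most one rung $\rho$, where $z(\rho-1)=z(\rho)-1$. The sequence $z$ is determined by $\rho$ and $k=\omega(\rho-1)$, or by the absence of such a rung. We count the members with the property in both cases.

The exceptional rung is absent exactly when the right runner is constant on that range. This means that no $\sR$ precedes an $\sA$ and no $\sG$ precedes a $\sB$. There is one such member if no $\sG$ precedes a $\sB$, and none otherwise.

A pair $(\rho,k)$ with $k\geq1$ occurs exactly when all rungs $\sB$ are before $\rho$, no rung $\sG$ is before $\rho$, and the other rungs read $\sA\cdots\sA\sR^{j}$ before $\rho$ and $\sA^{j'}\sR\cdots\sR$ from $\rho$ on, with $\min(j,j')=k$. Let $x_0$ and $y_0$ be the lengths of these two words. Then $j-j'=y-y_0$. So there is at most one such member. If the condition on $\sB$ and $\sG$ holds, it exists precisely when $k\leq\min(x_0,y_0,x,y)$.

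Both counts are symmetric in $x$ and $y$, as required.
\end{proof}

\subsection{Examples}

\begin{example}
Let $e=3$ and $\mu=(4,1^2)$, so $z(\mu)=(1,2)$. The hooks $(-3,0)$ and $(-1,2)$ of $(3,2,1)$ have defects $0$ and $1$. The hooks $(-4,-1)$ and $(-4,2)$ of $(3,1^3)$ both have defect $1$. One finds that $P(\mu)=(4,1^2)+v(3,2,1)+v^2(3,1^3)$.
\end{example}

\begin{example}
Let $e=2$. Each block contains one partition $\mu$ with $z(\mu)=(1,\dots,1)$. Its column consists of ones at those partitions of the block in which every hook of length $2k$ has arm length $k$ or $k-1$. For the principal block of $S_8$ we have $\mu=(4,3,1)$, and these partitions are $(4,3,1)$, $(4,2^2)$, $(4,2,1^2)$, $(3^2,2)$, $(3^2,1^2)$ and $(3,2^2,1)$.
\end{example}

\begin{example}\label{ex:two}
Let $e=3$ and $\mu=(6,3,2,1)$, so $z(\mu)=(1,1,2,2)$. In $\lambda=(5,3,2,1^2)$ the labels lie at the positions $-2,1,1,4$. The hooks $(-2,1)$, $(-5,1)$, $(-2,4)$ and $(-5,4)$ have arm lengths $1,2,3,4$, and each has the two defects $0$ and $1$. Thus $D=2$ and $d_{\lambda\mu}(v)=v^2\gb21=v+v^3$. In particular $[S^\lambda:D^\mu]=2$ for $S_{12}$ in characteristic $3$.
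\end{example}

\section{Sliding hooks}\label{sec:slides}

For a bead $b$ of a labeled abacus, let $\Psi(b)$ be the sum of all labels at $b,b-e,b-2e,\dots$, minus the sum of the arm lengths of the hooks ending at $b$.

Suppose that $\alpha(b)\leq\beta(b)$. Then each of these positions $n$ carries $\alpha(n)$ labels and is covered by $\alpha(n)$ of these hooks. However we distribute the labels among the hooks, $\Psi(b)$ is the sum of the resulting defects. For an admissible labeling we therefore have $0\leq\Psi(b)\leq\alpha(b)$, and $\Psi(b)=0$ if and only if all defects of all hooks ending at $b$ are zero.

\begin{lemma}\label{le:slide}
Let $\lambda$ be an abacus with an admissible labeling, and let $(a,a+h)$ be a hook, with $h=ke$. Suppose that the labels $s_1,\dots,s_k$ at $a+e,\dots,a+ke$ give it defect $1$. Let $\nu$ be obtained by removing the hook, and suppose that $a'>a$ is minimal with $\epsilon_\nu(a')\neq\epsilon_\nu(a'+h)$.
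\begin{enumerate}
\item The position $a'$ is a bead of $\nu$. Let $\lambda^+$ be obtained by moving it to $a'+h$. Moving each $s_r$ from $a+re$ to $a'+re$ gives an admissible labeling of $\lambda^+$, and the moved labels give $(a',a'+h)$ defect $0$.
\item If $b>a'+h$ is a bead, then $\Psi_{\lambda^+}(b)=\Psi_\lambda(b)$.
\item If $b$ is a bead of $\lambda$ with $a+h<b\leq a'+h$ and $\alpha(b)\leq\beta(b)$, then $\Psi_\lambda(b)=\alpha(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\nu$ the labels of $\lambda$ other than $s_1,\dots,s_k$. For $a\leq x<a'$, let $g_x$ equal $g_\nu+1$ on $(x,x+h]$ and $g_\nu$ elsewhere. Define the \emph{$x$-defects} of the hooks of $\nu$, and the function $\Psi_x$, by computing arm lengths from $g_x$ in place of $g_\nu$. We prove the following by induction on $x$.
\begin{enumerate}
\item[(a)] A label of $\nu$ is at most $s_r$ if its position is at most $x+re$, and at least $s_r$ otherwise.
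\item[(b)] All $x$-defects are $0$ or $1$.
\item[(c)] The numbers $\theta_r=g_\nu(x+re)-g_\nu(x)-(s_1+\dots+s_r)$, for $0\leq r\leq k$, lie in $\{-1,0\}$, and $\theta_k=0$.
\item[(d)] $\Psi_x(b)=\Psi_\lambda(b)$ for all beads $b>x+h$.
\end{enumerate}

Let $x=a$. Each $s_r$ is the largest label at its position, since no defect exceeds $1$. This gives (a). The function $g_a-g_\lambda$ is $-1$ at $a$, is $1$ at $a+h$, and vanishes elsewhere. So the $a$-defects of hooks $(n,a)$ and $(a+h,n)$ of $\nu$ are defects of the hooks $(n,a+h)$ and $(a,n)$ of $\lambda$, respectively. The other hooks are unaffected, which gives (b).

We have $\theta_0=\theta_k=0$. Let $0<r<k$. If $a+re$ is a bead, then $-\theta_r$ is a defect of $(a,a+re)$. If it is a gap, then $\theta_r+1$ is a defect of $(a+re,a+h)$. This gives (c). For (d), the runner of $a$ loses labels with sum $s_1+\dots+s_k$. Its gap $a$ is replaced by $a+h$, and $g_a(a+h)-g_\lambda(a)$ equals the same sum.

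Now assume (a)--(d) for $x$. Write $[r]$ for the position $x+1+re$ and put $\epsilon_r=\epsilon_\nu([r])$. Choose arbitrarily one label of $\nu$ at each active position of this runner. For $r\notin\{1,\dots,k\}$ let $s_r$ be the label chosen at $[r]$, or $0$ if there is none. Define $\eta_r$ for $r\in\mathbb Z$ by
\[
\eta_0=\epsilon_0+1,\qquad \eta_r-\eta_{r-1}=g_x([r])-g_x([r-1])-s_r .
\]
Then
\begin{equation}\label{eq:eta}
\eta_r=\theta_r+\epsilon_r+1\quad(0\leq r<k),\qquad \eta_k=\epsilon_k .
\end{equation}
A hook $([r],[r'])$ of $\nu$ has $x$-defect $\eta_r-\eta_{r'}+\delta$. Here $\delta$ is the total excess of the chosen labels over $s_j$ at the covered positions $[j]$ with $1\leq j\leq k$, and $\delta\geq0$ by (a). If $\epsilon_0=1$ and $\epsilon_k=0$, then $([0],[k])$ has $x$-defect at least $2$, contrary to (b). Three cases remain. In the first two, passing from $g_x$ to $g_{x+1}$ lowers $\eta_0$ by one and raises $\eta_k$ by one. This preserves (d), because $\epsilon_0=\epsilon_k$.

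\emph{Case $\epsilon_0=\epsilon_k=1$.} Here $\eta_0=2$ and $\eta_k=1$. Every bead $[r]$ with $r>0$ has $\eta_r\leq1$: use \eqref{eq:eta} if $r<k$, and the hook $([k],[r])$ if $r>k$. The hook $([0],[r])$ then forces $\eta_r=1$ and $\delta=0$. As the choice of labels was arbitrary, all labels at $[j]$ equal $s_j$ for $1\leq j\leq k$. This is (a) for $x+1$. The hooks starting at $[0]$ and $[k]$ have $(x+1)$-defects $0$ and $1$, respectively, which gives (b). Finally, $\theta_r$ changes only if $[r]$ is a bead, and then it changes from $0$ to $-1$. This gives (c).

\emph{Case $\epsilon_0=\epsilon_k=0$.} Here $\eta_0=1$ and $\eta_k=0$. Every gap $[r]$ with $r<k$ has $\eta_r\geq1$: use \eqref{eq:eta} if $r>0$, and the hook $([r],[0])$ if $r<0$. The hook $([r],[k])$ then forces $\eta_r=1$ and $\delta=0$, which gives (a) for $x+1$. The hooks ending at $[0]$ and $[k]$ have $(x+1)$-defects $1$ and $0$, respectively. The number $\theta_r$ changes only if $[r]$ is a gap, and then from $-1$ to $0$. So (b) and (c) persist. We have also seen that every $x$-defect of a hook ending at $[k]$ is $1$. Taking $[k]=b$ and using (d) proves (3).

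\emph{Case $\epsilon_0=0$, $\epsilon_k=1$.} Now $x+1=a'$, $g_{\lambda^+}=g_x$ and $\eta_0=\eta_k=1$. By (a) we obtain a labeling of $\lambda^+$, and the new hook has arm length $s_1+\dots+s_k$. Part (2) follows from (d), by the computation made for $x=a$.

It remains to check admissibility. By \eqref{eq:eta} and the hooks of $\nu$ ending at $[0]$ or starting at $[k]$, gaps $[r]$ of $\nu$ with $r<k$ have $\eta_r\in\{1,2\}$, and beads $[r']$ with $r'>0$ have $\eta_{r'}\in\{0,1\}$. We need only consider hooks $([r],[r'])$ of $\lambda^+$ with $r<k$ and $r'>0$. Take a choice of labels for such a hook, and arrange that those belonging to $\nu$ are among our chosen labels. The defect is $\eta_r-\eta_{r'}+\delta'\geq0$, where $\delta'\geq0$ is the total excess over the $s_j$.

If $\delta'=0$, and $r=0$ or $r'=k$, this is at most $1$. Otherwise there is a hook of $\nu$ that covers every position contributing to $\delta'$, starts at $[r]$ unless $r=0$, and ends at $[r']$ unless $r'=k$. Indeed, the contributing positions are active in $\nu$. By the bounds on $\eta$, the $x$-defect of that hook is at least $\eta_r-\eta_{r'}+\delta'$. So (b) completes the proof.
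\end{proof}

We call the passage from $\lambda$ to $\lambda^+$ a \emph{slide}. It increases the partition in the dominance order. If all labels are at most $e-1$, then $a'$ exists. Indeed, the hook then has arm length less than $h-1$, so $\nu$ has a bead after $a$.

Conjugating the abacus and replacing each label $s$ by $e-s$ replaces each defect $\partial$ by $1-\partial$. So Lemma~\ref{le:slide}(1) also holds backwards. Suppose that $\lambda^+$ is admissible, that some labels give $(a',a'+h)$ defect $0$, and that $\nu$ is obtained by removing this hook. If $a<a'$ is maximal with $\epsilon_\nu(a)\neq\epsilon_\nu(a+h)$, then $a$ is a bead of $\nu$. Moving it to $a+h$ gives an admissible $\lambda$ that slides to $\lambda^+$. We call this a \emph{reverse slide}.

\begin{corollary}\label{co:connected}
\begin{enumerate}
\item A partition with an admissible labeling by integers at most $e-1$ lies in $\cE(\pi)$, with this labeling, for a unique $0$-increasing $\pi$. A sequence of slides takes it to $\pi$. In particular, all members of $\cE(\pi)$ are dominated by $\pi$.
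\item If $\mu$ and $\pi$ are $0$-increasing partitions in one block and $z(\mu)\leq z(\pi)$ entrywise, then $\mu\unlhd\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), slide until all defects are zero, and apply Lemma~\ref{le:degree} and Proposition~\ref{pr:bijection}. For (2), Proposition~\ref{pr:bijection} lets us assume that $z(\pi)$ arises by adding $1$ to one entry of $z(\mu)$. Then $\mu\in\cE(\pi)$.
\end{proof}

\section{Frames}\label{sec:frames}

In this section and the next, $\mu$ is a $0$-increasing partition with $\mu_1\geq2$. Let $m$ be the multiplicity of its largest part, and put $n^*=\mu_1-m$. Thus $n^*-1$ is a gap, and the beads after it are $n^*,\dots,n^*+m-1$.

We have $m<e$. Otherwise the last bead would be active with $z=0$, since its runner contains a gap if it is congruent to $n^*-1$; more generally, $n^*+e-1$ would be active, and it and all later active positions would have $z=0$. Then $z(\mu)=(0,\dots,0)$, and all hooks would have arm length $0$. But the last gap before $n^*-1$ would start a hook of arm length $1$.

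We take rungs with respect to the residue $i$ of $n^*$, and put
\[
t=n^*+e,\qquad s^*=e-m=z_\mu(t-1).
\]
Since $z_\mu$ decreases only at active positions, every entry of $z(\mu)$ is at most $s^*$. A partition is \emph{low} if it has no bead at or after $t-1$. It then has exactly $t-1$ gaps before $t-1$. If $\pi$ is low and $0$-increasing, then all members of $\cE(\pi)$ are low by Corollary~\ref{co:connected}. This applies to $\mu$.

A low partition $\lambda$ has two \emph{extensions}, which are abaci obtained by adding beads in the rungs $t,t+e,\dots$. In $\lambda^\bullet$, the first $t$ of these rungs become $\sR$. In $\tilde\lambda$, the first $t$ become $\sA$ and the next $2t$ become $\sR$. In either extension, the first new bead on a runner satisfies $\alpha\leq\beta$, and every active position after $t$ has $z=e-1$.

From now on, $\alpha$ and $\beta$ are computed in $\lambda$ itself. A position $n\leq t$ on one of the two runners carries $\alpha(n)$ labels in $\tilde\lambda$.

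\begin{definition}
A \emph{frame} on an extension is an admissible labeling in which the labels in rung $t$ equal $s^*$, the later labels equal $e-1$, and all defects of hooks ending at new right beads are $0$. The \emph{charge} of a frame on $\tilde\lambda$ is $\Psi(t-1)$. Its \emph{total type} is the multiset of its labels at positions before $t-1$.
\end{definition}

A frame on $\tilde\lambda$ is determined by $\lambda$ and its total type. Its charge lies between $0$ and $\alpha(t-1)$.

\begin{lemma}\label{le:transport}
Let $\pi$ be low and $0$-increasing. Suppose that some extra labels complete the labeling of one $\lambda\in\cE(\pi)$ to a frame on $\lambda^\bullet$, or on $\tilde\lambda$. Then the same extra labels, at the same positions, do so for every member of $\cE(\pi)$. In the second case the charge is the same for all members.
\end{lemma}

\begin{proof}
Any two members are connected by slides and reverse slides between low partitions. These are also slides and reverse slides of the extensions, moving the same labels. The last condition on a frame says that $\Psi$ vanishes at the first new right bead. So it is preserved by Lemma~\ref{le:slide}(2), as is the charge.
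\end{proof}

We say that an abacus \emph{overlaps} if it has a left bead in or after a rung with a right gap. Every $\tilde\lambda$ overlaps. Consider a labeling of an overlapping extension, and let $n_0$ be the first rung containing a gap. Each rung $n$ with $n_0<n\leq t$ contains a label. Let $\tau(n)$ be the largest one. The \emph{level} of a rung $n$ with $n_0\leq n<t$ is
\begin{equation}\label{eq:level}
\ell(n)=g_\lambda(n-1)-(t-1)+\sum_{n<n'\leq t}\tau(n'),
\end{equation}
where $n'$ runs over rungs. The new rungs of type $\sA$ in $\tilde\lambda$ are given level $0$.

\begin{lemma}\label{le:structure}
A frame on an overlapping extension has the following properties in the rungs before $t$.
\begin{enumerate}
\item[(F1)] A rung with a right gap has level $0$, and all later rungs have level $0$ or $1$.
\item[(F2)] A rung $n$ with a left gap has level $0$ or $1$. If a later rung $n'$ has a left bead, then $\ell(n)-\ell(n')\in\{0,1\}$.
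\item[(F3)] All labels in rung $n$ equal $\tau(n)$, except for $k\geq0$ \emph{short} labels. These lie at the left position of a single rung $\rho$ and equal $\tau(\rho)-1$. If $k>0$, the rungs before $\rho$ with a left gap have level $1$, and the rungs from $\rho$ on with a left bead have level $0$.
\end{enumerate}
Conversely, a labeling of $\tilde\lambda$ is a frame if it has the prescribed labels from rung $t$ on, satisfies \textup{(F1)--(F3)}, and has all defects on the other runners equal to $0$ or $1$.
\end{lemma}

\begin{proof}
With the largest labels, a hook from a right gap in rung $n$ to a new right bead has defect $\ell(n)$. All its defects vanish, so $\ell(n)=0$ and all right labels equal $\tau$. A right hook ending in a rung $n'<t$ then has defect $1-\ell(n')$. This proves (F1).

A left hook from rung $n$ to rung $n'$ has defect $\ell(n)-\ell(n')-\delta$, where $\delta\geq0$ is the total shortfall of the chosen labels below $\tau$. Let $n_R$ be the first rung with a right gap, and let $n_B$ be the last rung up to $t$ with a left bead. Then $n_R\leq n_B$ and $\ell(n_B)\geq0$. Rungs up to $n_R$ have no right labels, so in these rungs a left label equal to $\tau$ is available.

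Let $n$ have a left gap. If $n\geq n_R$, then $\ell(n)\in\{0,1\}$ by (F1). Suppose that $n<n_R$. If $n_R$ has type $\sA$, then $\ell(n)$ is a defect of the left hook from $n$ to $n_R$. If $n_R$ has type $\sG$, the left hook from $n_R$ to $n_B$ shows that $\ell(n_B)=0$ and that there is no shortfall in the rungs it covers. Then $\ell(n)$ is a defect of the left hook from $n$ to $n_B$. So $\ell(n)\in\{0,1\}$ in all cases.

For a left hook from $n$ to $n'$ we have $\ell(n)-\ell(n')\geq0$. This difference is at most $1$: by (F1) if $n'\geq n_R$, and because it is a defect if $n'<n_R$. This proves (F2).

The hook from the first left gap to $n_B$ covers all left labels up to rung $t$, so its shortfall is at most $1$. This gives the description of the labels in (F3). If $k>0$, every left hook covering $\rho-1$ has $\ell(n)-\ell(n')=1$. Taking $n'=n_B$ gives $\ell(n)=1$, and then $\ell(n')=0$ for all such $n'$.

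The converse follows from the same formulas for the defects.
\end{proof}

When $k=0$, all conditions and factors involving $\rho$ are to be omitted. We call a rung \emph{high} if it has type $\sR$ and level $1$. By the formula for the defects of left hooks,
\begin{equation}\label{eq:charge}
\text{charge}=\#\{\text{high rungs}\}-k .
\end{equation}
For a frame on $\tilde\lambda$, let $D^\tau(\lambda)$ be the sum of the average defects of the hooks of $\lambda$, where on the two runners every label is replaced by $\tau$.

\begin{lemma}\label{le:toggle}
Take a frame on $\tilde\lambda$. Change a rung $x<t$ from $\sA$ to $\sR$, or change a high rung $x$ to $\sA$ while leaving at least $k$ left gaps before $\rho$. The new partition has a frame with the same $\tau$, $\rho$, $k$ and total type. The level of $x$ changes between $0$ and $1$, and the other levels are unchanged. A change from $\sA$ to $\sR$ increases $D^\tau$ by
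\[
\#\{\sA\text{ rungs after }x\}-\#\{\sR\text{ rungs of level $0$ after }x\}-\#\{\text{high rungs before }x\},
\]
where only rungs before $t$ are counted.
\end{lemma}

\begin{proof}
The function $g$ changes only at $x-1$, and the number $\alpha(n-1)+\alpha(n)$ of labels in a rung $n\leq t$ does not change. So we can keep the labels of each such rung, with the short ones on the left. The rungs after $x$ have level $0$ or $1$, by (F1) in the first case and by (F2) in the second. Hence (F1)--(F3) persist.

Suppose that $x$ changes from $\sA$ to $\sR$. We list the hooks of defect $1$ with an end in rung $x$. Before the change, they are the left hooks from earlier high rungs, and the right hooks to later rungs $\sR$ or $\sB$ of level $0$. After it, they are the left hooks to later rungs $\sA$ or $\sB$ of level $0$. The formula follows.
\end{proof}

A \emph{splitting} of a frame on $\tilde\lambda$ selects a submultiset of $\omega_\lambda(n)$ labels at each position $n<t-1$. The selected labels form an admissible labeling of $\lambda$. We denote the splitting by the collection $V$ of unselected labels before $t-1$, together with their positions, and write $\bs_V$ for the selected type. At a position $n$ on one of the two runners, $V$ has $\max(\alpha(n)-\beta(n),0)$ labels. This number depends only on the block. Put
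\[
\xi(V)=\prod_n\gb{\text{number of labels of $V$ at $n$}}{\text{multiplicity of the smallest of them}},\qquad
W(\lambda)=\sum_V\xi(V)\,P_{\bs_V}(\lambda),
\]
where the sum is over all splittings of the frame.

\begin{lemma}\label{le:weight}
Let $\Pi$ be the product of the factors $\gb{\omega(n)}{\kappa(n)}$ on the other runners. Then
\[
W(\lambda)=v^{D^\tau(\lambda)-k\beta(\rho-1)}\gb{\alpha(\rho-1)}{k}\,\Pi .
\]
\end{lemma}

\begin{proof}
This is clear if $k=0$. Otherwise write $\alpha,\beta$ for their values at $\rho-1$. A splitting is determined by the number $j$ of short labels selected. Since $\alpha\beta$ hooks of $\lambda$ cover $\rho-1$, the selected labeling has $D=D^\tau(\lambda)-j\max(\alpha,\beta)$. If $\alpha\leq\beta$, then $j=k$ and we are done. If $\alpha>\beta$, the claim is the Vandermonde identity
\[
\sum_j v^{-j\alpha}\gb{\beta}{j}\gb{\alpha-\beta}{k-j}=v^{-k\beta}\gb{\alpha}{k}.\qedhere
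\]
\end{proof}

We call a splitting $V$ \emph{saturated} if increasing one label of $V$ by $1$ never yields a frame. The next lemma is what makes the extra terms in our inductive identity more dominant than $\mu$.

\begin{lemma}\label{le:compare}
Let $\lambda^1,\lambda^2$ be low partitions in one block. Take frames on $\tilde\lambda^1,\tilde\lambda^2$ with the same total type and the same charge $c$, and splittings $V_1,V_2$ of them. If $V_1$ is saturated, then each label of $V_2$ is at most each label of $V_1$ at the same position.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:structure}, a short label can always be increased by $1$. So $V_1$ contains no short label, and it suffices to prove $\tau_2(n)\leq\tau_1(n)$ for the rungs $n<t$ satisfying
\begin{equation}\label{eq:virtual}
\alpha(n-1)>\beta(n-1)\quad\text{or}\quad\alpha(n)>\beta(n).
\end{equation}
Every later rung also satisfies \eqref{eq:virtual}. By downward induction we may assume that $\tau_2\leq\tau_1$ in the rungs after $n$.

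The two frames have the same list of labels $u_1\geq u_2\geq\cdots$, including those from rung $t$ on. For either frame, let $T(x)$ be the number of labels at positions after $x$, and put
\[
\Theta=T(n-1)+c-\sum_{n\leq n'<t}\ell(n').
\]
The two extensions have the same core, and the same function $g$ from $t-2$ on. So \eqref{eq:count} and \eqref{eq:level} give
\[
\Theta_2-\Theta_1=\sum_{n\leq n'<t}\ \sum_{n'<n''\leq t}\bigl(\tau_1(n'')-\tau_2(n'')\bigr)\geq0 .
\]
We show that $u_j\geq\tau_2(n)$ for $1\leq j\leq\Theta_2$, and that $\Theta_1\geq1$ and $u_{\Theta_1}\leq\tau_1(n)$. Together these give $\tau_2(n)\leq u_{\Theta_1}\leq\tau_1(n)$.

In either frame, let $H$ be the number of high rungs before $n$. Let $Y$ be the sum of the levels of the $\beta(n-1)$ rungs of $\lambda$ from $n$ on that have a left bead. By \eqref{eq:charge},
\[
\Theta=T(n-1)+H-Y-k .
\]

\emph{The second frame.} We claim that $H-Y\leq\alpha(n-1)$. This is clear if $Y\geq0$. Otherwise some rung from $n$ on has a left bead and negative level. Then $\alpha(n)=0$ by (F1), so $\beta(n-1)<\alpha(n-1)$ by \eqref{eq:virtual}. By (F2) we have $H=0$ and $-Y\leq\beta(n-1)$, which proves the claim. Thus $\Theta\leq T(n-1)+\alpha(n-1)-k$. At least this many labels are greater than or equal to $\tau(n)$, as required.

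\emph{The first frame.} Put $\Delta=\Theta-T(n)=\alpha(n)+H-Y-k$. We have $T(n)\geq1$ and $u_{T(n)+1}=\tau(n)$, so we are done if $\Delta>0$. We take the first of the following cases that applies.
\begin{enumerate}
\item Suppose that $\alpha(n)>\beta(n)$. Levels are at most $1$, and a rung of level $1$ has a right bead. So $\Delta\geq\alpha(n)+c-\beta(n)>0$. In the remaining cases $\alpha(n-1)>\beta(n-1)$.
\item Suppose that $k>0$ and $\rho<n$. Then $Y=0$ and $H\geq\alpha(\rho-1)$ by (F3). Not all labels of rung $\rho$ are short, so $k<\alpha(\rho-1)+\alpha(\rho)\leq H+\alpha(n)$. Thus $\Delta>0$.
\item Suppose that $H=\alpha(n-1)$. If $k>0$, then $k\leq\beta(\rho-1)$, because all short labels are selected, and the left beads from $\rho$ on lie in rungs of level $0$. Whether or not $k>0$, we get $Y+k\leq\beta(n-1)<H$. Thus $\Delta>0$.
\item Otherwise some rung before $n$ has a left gap and level $0$. Then $k=0$ by (F3), and every term of $Y$ is at most $0$ by (F2). So $\Delta\geq0$. If $\Delta=0$, then $\alpha(n)=H=Y=0$. Hence rung $n$ has no right label, and all hooks covering $n-1$ have defect $0$. If $u_{T(n)}$ exceeded $\tau(n)$, we could increase a label of $V_1$ at $n-1$ and still have a frame. So $u_\Theta=u_{T(n)}=\tau(n)$.\qedhere
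\end{enumerate}
\end{proof}

\section{The inductive step}\label{sec:step}

We keep $\mu$, $i$ and $t$ as in Section~\ref{sec:frames}.

\begin{proposition}\label{pr:step}
For some $c\geq1$ there is an identity
\[
f_i^{(c)}\sum_{\nu}\xi_\nu P(\nu)=P(\mu)+\sum_{\pi\rhd\mu}\xi_\pi P(\pi).
\]
Here $\nu$ and $\pi$ run over $0$-increasing partitions of sizes $|\mu|-c$ and $|\mu|$, and the coefficients are bar-invariant elements of $\mathbb Z_{\geq0}[v,v^{-1}]$.
\end{proposition}

\begin{proof}[Proof when no member of $\cE(\mu)$ overlaps]
No member has a rung $\sA$, so all members have the same number $c\geq1$ of rungs $\sR$. Let $\lambda^\circ$ be obtained from $\lambda\in\cE(\mu)$ by interchanging the two runners. The left hooks of $\lambda$ lie in rungs with right beads, and its right hooks lie in later rungs with left gaps. So the interchange preserves arm lengths and the order of the active positions. Hence $\lambda^\circ$ is $z(\mu)$-admissible with $P_{z(\mu)}(\lambda^\circ)=P_{z(\mu)}(\lambda)$, and $z(\mu^\circ)=z(\mu)$. Also $f_i^{(c)}\lambda^\circ=\lambda$. To conclude that $f_i^{(c)}P(\mu^\circ)=P(\mu)$, it suffices by Corollary~\ref{co:connected} to show that the partitions $\lambda^\circ$ are closed under reverse slides.

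Take a reverse slide of $\lambda^\circ$. Let $(a',a'+h)$ be the corresponding hook of $\lambda$, and remove it to get $\nu$. Then $\nu$ does not overlap. Let $Z$ be the set of $x$ with $\epsilon_\nu(x)\neq\epsilon_\nu(x+h)$. The analogous set for $\nu^\circ$ is the image of $Z$ under the interchange. If a rung $n$ contains two elements of $Z$, then it has type $\sB$ and rung $n+h$ has type $\sG$. Moving either of its beads by $h$ creates a rung $\sA$.

Thus $a'$ does not share a rung with another element of $Z$. Since its image has a predecessor, $a'$ has a predecessor $a$ in $Z$. The reverse slide of $\lambda$ to $a$ gives some $\lambda^-\in\cE(\mu)$, so $a$ does not share a rung with another element of $Z$ either. The images of $a$ and $a'$ are therefore consecutive, and the given reverse slide leads to $(\lambda^-)^\circ$.
\end{proof}

\begin{proof}[Proof when some $\lambda^0\in\cE(\mu)$ overlaps]
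We proceed in four steps.

\emph{Step 1: a frame on $\tilde\mu$.} Since $t-e$ is a bead of $\mu$, the active positions of $\mu^\bullet$ before $t$ are those of $\mu$. Also $z_{\mu^\bullet}(t)=s^*$. So $\mu^\bullet$ is $0$-increasing, and labeling it by $z$ gives a frame.

By Lemma~\ref{le:transport}, the labeling of $\lambda^0$ extends to a frame on $(\lambda^0)^\bullet$. This frame satisfies (F1)--(F3). Add labels $\tau(n)$ at each left position $n-1<t-1$ until there are $\alpha(n-1)$ of them. By the converse in Lemma~\ref{le:structure}, we obtain a frame on $\tilde\lambda^0$. Lemma~\ref{le:transport} now gives a frame on $\tilde\mu$ with a splitting $V_\mu$ of selected type $z(\mu)$.

The labels of $V_\mu$ are bounded by $s^*$. After increasing them repeatedly, we may assume that $V_\mu$ is saturated. Let $\bu$ be the total type of the resulting frame, and $c$ its charge. The rung $n^*$ is high by \eqref{eq:level}. If $k>0$, there are at least $k$ further high rungs before $\rho$. So $c\geq1$ by \eqref{eq:charge}.

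Let $X_c$ be the set of low $\lambda$ in the block of $\mu$ for which $\tilde\lambda$ has a frame of total type $\bu$ and charge $c$. Define $X_0$ in the same way, with charge $0$, in the block obtained by removing $c$ nodes of residue $i$.

\emph{Step 2: we show that}
\begin{equation}\label{eq:induce}
f_i^{(c)}\sum_{\nu\in X_0}W(\nu)\,\nu=\sum_{\lambda\in X_c}W(\lambda)\,\lambda .
\end{equation}
By Lemma~\ref{le:toggle}, only members of $X_c$ occur on the left. Fix $\lambda\in X_c$, and write $\alpha,\beta$ for its values at $\rho-1$. By (F3) and \eqref{eq:charge}, a frame of charge $0$ has exactly $k$ high rungs, and they are the rungs with a left gap before $\rho$. So the partitions $\nu$ that contribute to $\lambda$ are obtained as follows. Keep a $k$-subset $K$ of the $\alpha$ high rungs of $\lambda$ before $\rho$, and change the set $C$ of all other high rungs to $\sA$.

Change the rungs of $C$ back to $\sR$ in decreasing order. Comparing Lemma~\ref{le:toggle} with \eqref{eq:f} gives
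\[
N=D^\tau(\lambda)-D^\tau(\nu)+\sum_{x\in C}\bigl(\#\{y\in K:y<x\}-\#\{y\in K:y>x\}\bigr).
\]
Suppose that $j$ rungs of $C$ lie at or after $\rho$. They contribute $kj$ to the last sum, and Lemma~\ref{le:weight} gives $W(\nu)=v^{D^\tau(\nu)-k(\beta+j)}\Pi$. As $K$ varies, the contribution of the other rungs of $C$ has generating function $\gb{\alpha}{k}$. So the coefficient of $\lambda$ is $v^{D^\tau(\lambda)-k\beta}\gb{\alpha}{k}\Pi=W(\lambda)$.

\emph{Step 3: both sums in \eqref{eq:induce} are combinations of vectors $P(\pi)$.} Let $V$ be a splitting for a member $\lambda$ of $X_c$ or $X_0$. By Corollary~\ref{co:connected}, $\lambda\in\cE(\pi_V)$ for the $0$-increasing partition $\pi_V$ of its block with $z(\pi_V)=\bs_V$. We claim that $\pi_V$ is low. The number $\alpha(t-1)$ is constant on $X_c$, and it is smaller by $c$ on $X_0$. So $\alpha(t-1)$ minus the charge has the same value for all members of both sets.

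Suppose that this value is positive. If a slide of $\lambda$ put a bead at or after $t-1$, then the slide of the same hook in $\tilde\lambda$ would have $a'+h\geq t-1$. Lemma~\ref{le:slide}(3) would then make the charge equal to $\alpha(t-1)$. So every slide of $\lambda$ gives a low partition. By Lemma~\ref{le:slide}(1) and (2), this partition again has a frame with the same $V$ and charge. Repeating the argument shows that $\pi_V$ is low.

Suppose that the value is zero. Increasing a left label would push the charge above $\alpha(t-1)$. Increasing a right label would give a positive defect to a hook ending at a new right bead. So all splittings are saturated. By Lemma~\ref{le:compare}, only one $V$ occurs for $X_c$, and only one for $X_0$. For $X_c$ we get $\pi_V=\mu$. For $X_0$, note that no member has a rung $\sR$. The coefficient $W(\mu)=1$ in \eqref{eq:induce} therefore equals $v^NW(\nu)$ for a single $\nu\in X_0$, with $N\geq0$. Here $k=0$, so $W(\nu)=P_{\bs_V}(\nu)$. By Lemma~\ref{le:degree} we get $\pi_V=\nu$, which is low. This proves the claim.

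By Lemma~\ref{le:transport}, every member of $\cE(\pi_V)$ now lies in the same set, $X_c$ or $X_0$, and has the splitting $V$. So each of the two sums in \eqref{eq:induce} equals $\sum_V\xi(V)P(\pi_V)$, taken over the collections $V$ that occur for it.

\emph{Step 4: the leading term.} The saturated splitting $V_\mu$ has no short label, so $\xi(V_\mu)=1$. Let $V\neq V_\mu$ occur for $X_c$. The types $\bs_V$ and $z(\mu)$ are obtained from $\bu$ by deleting the labels of $V$ and of $V_\mu$, respectively. By Lemma~\ref{le:compare}, $\bs_V\geq z(\mu)$ entrywise and $\bs_V\neq z(\mu)$. So $\pi_V\rhd\mu$ by Corollary~\ref{co:connected}(2).
\end{proof}

\section{Proof and consequences of Theorem~\ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $G(\mu)=P(\mu)$ and $\Phi(\mu)=P(\mu)|_{v=1}$. If $\mu_1\leq1$, then $\mu$ is minimal in the dominance order and all three vectors equal $\mu$. Otherwise we use induction on $|\mu|$ and then downward induction on the dominance order. So the result holds for all $\nu$ and $\pi$ in Proposition~\ref{pr:step}.

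That proposition then shows that $P(\mu)$ is bar-invariant. By Lemma~\ref{le:degree} and Proposition~\ref{pr:bijection}, $P(\mu)\equiv\mu$ modulo $v$. So $P(\mu)=G(\mu)$ by (R1).

Now put $v=1$. By unitriangularity, $P(\mu)=\Phi(\mu)+\sum_{\lambda\lhd\mu}x_\lambda\Phi(\lambda)$ for some integers $x_\lambda$. Proposition~\ref{pr:step} becomes
\[
\frac1{c!}\,f_i^{\,c}\sum_\nu\xi_\nu(1)\Phi(\nu)=\sum_{\pi\rhd\mu}\xi_\pi(1)\Phi(\pi)+\Phi(\mu)+\sum_{\lambda\lhd\mu}x_\lambda\Phi(\lambda).
\]
By (R3), all $x_\lambda$ are non-negative. Hence $d_{\lambda\mu}\leq d_{\lambda\mu}(1)$ for all $\lambda$, and (R2) gives equality.
\end{proof}

\begin{corollary}
Let $\mu$ be $0$-increasing.
\begin{enumerate}
\item If $\mu$ is $e$-regular, then Theorem~\ref{thm:main} gives the graded decomposition numbers $[S^\lambda:D^\mu]_v$ of the Hecke algebra over every field.
\item If no two entries of $z(\mu)$ differ by exactly $1$, then the column of $\mu$ is multiplicity-free.
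\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{BK}, the difference $[S^\lambda:D^\mu]_v-d_{\lambda\mu}(v)$ has non-negative coefficients. It vanishes at $v=1$, which proves (1). In (2) we have $\kappa=\omega$ by Lemma~\ref{le:degree}.
\end{proof}

To pass to runner matrices we use the algorithm A1 of \cite{Tur} for general $d$.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
By Lemma~\ref{le:span}, $d$ divides $z_\mu(n)$ at every active position. If $n<n'$ were active with $z_\mu(n)>z_\mu(n')$, then by \eqref{eq:drop} some active position would have $z$-value $z_\mu(n)-1$, which is impossible. So $\mu$ is $0$-increasing, and all entries of $z(\mu)$ are divisible by $d$. In a member of $\cE(\mu)$ we thus have $\kappa=\omega$, and a hook has defect $1$ exactly when its arm length is $-1$ modulo $d$. It remains to identify $\cE(\mu)$.

Give a bead $b$ the \emph{color} $(b\bmod e,\,g(b)\bmod d)$, noting that $g(b)$ is the corresponding part. Write $\lambda\sim\mu$ if the $e$-cores and $d$-runner matrices agree. Equivalently, $\lambda$ and $\mu$ have equally many beads of each color after any sufficiently negative position.

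Let $(a,a+h)$ be a hook of $\lambda$ with arm length $-1$ modulo $d$. Let $U$ be the segment of the abacus on $[a,a+h)$, so $d$ divides the number of gaps in $U$. Swap the contents of $a+j$ and $a+j+h$ for $j=0,\dots,l-1$ in turn, and call the result $\lambda^{(l)}$. Let $y_l$ be the number of swaps that move a bead backwards, minus the number that move one forwards. Then $y_1=1$ and $|\lambda^{(l)}|=|\lambda|-hy_l$.

The swaps move the $l$ entries following $U$ in front of it, and rotate $U$ cyclically. Every entry stays on its runner. The beads outside $U$ keep their colors, and on the beads of $U$ the value of $g$ changes by $-y_l$ modulo $d$. So $\lambda^{(l)}\sim\lambda$ if $d\mid y_l$ or if $U$ has no bead. Slides in $\cE(\mu)$ are of this form with $y_l=0$. Hence every $\lambda\in\cE(\mu)$ satisfies $\lambda\sim\mu$.

Conversely, we show that $\lambda\sim\mu$ and $|\lambda|\leq|\mu|$ imply $\lambda\in\cE(\mu)$. We use induction on $|\lambda|$ and then downward induction on the lexicographic order. Suppose first that no hook of $\lambda$ has arm length $-1$ modulo $d$. Then $n$ is a bead if and only if some bead at or after $n$ has color $(n\bmod e,\,g(n-1)\bmod d)$. This rule recovers $\lambda$ from the numbers of beads of each color. It also applies to $\mu$, so $\lambda=\mu$.

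Otherwise take such a hook. By induction, no partition smaller than $\lambda$ is equivalent to $\mu$, since members of $\cE(\mu)$ have size $|\mu|$. So $U$ contains a bead, and $y_l\neq d$ for all $l$. As $y_l\to-\infty$, there is a least $l\geq1$ with $y_l=0$. The last swap moves a bead forwards, so $\lambda^{(l)}$ is lexicographically greater than $\lambda$. Hence $\lambda^{(l)}\in\cE(\mu)$.

The hook created by the last swap has arm length equal to the number of gaps in $U$, so its defect is $0$. Its reverse slide undoes the last swap and the previous non-trivial swap. By the backwards form of Lemma~\ref{le:slide}, that previous swap moved a bead backwards. So $y$ was $0$ just before it, and it was the first swap. Thus the reverse slide leads to $\lambda$, and $\lambda\in\cE(\mu)$.
\end{proof}

For Theorem~\ref{thm:sharp} we need two more known results. The first is the Jantzen--Schaper formula for $q$-Schur algebras \cite{JM}. For $\lambda\neq\mu$, it implies that
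\[
d_{\lambda\mu}=0\quad\text{if and only if}\quad\sum_{\pi\rhd\lambda}c_{\lambda\pi}d_{\pi\mu}=0 .
\]
Here $c_{\lambda\pi}=\sum\pm\varphi(k)$, summed over the pairs of hooks of $\lambda$ and $\pi$, of a common length $ke$, whose removals give the same partition. The signs do not depend on $\FF$. The function $\varphi$ is positive, and $\varphi(k)\neq\varphi(1)$ exactly when the characteristic of $\FF$ is a prime dividing $k$.

The second concerns a spread block. Let $w_j(\lambda)$ be the sum of $\omega_\lambda$ over the runner of $\gamma_j$, and put $\sigma(\lambda)=\sum_jj\,w_j(\lambda)$. By the formula for RoCK blocks \cite{CT,LM,JLM}, $d_{\lambda\mu}(v)$ is an integer multiple of $v^{\sigma(\mu)-\sigma(\lambda)}$. So if $\lambda\neq\mu$ and $d_{\lambda\mu}(v)\neq0$, then $\sigma(\lambda)<\sigma(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A partition is $e$-singular exactly when some active position has $z=0$. So (1) follows from Proposition~\ref{pr:bijection}.

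For (2), let $\mu$ lie in a spread block and not be $0$-increasing. By the proof of Proposition~\ref{pr:bijection}, some active position is a gap. On its runner, let $a$ be the first gap and $b>a$ a gap such that $b+e$ is a bead. Obtain $\lambda\lhd\mu$ by moving the beads $a-e$ and $b+e$ to $a$ and $b$. Then $\sigma(\lambda)=\sigma(\mu)$, so $d_{\lambda\mu}(v)=0$. Exactly two pairs of hooks contribute to $c_{\lambda\mu}$. Their lengths are $e$ and $ke=b+e-a$, where $k\geq2$.

If $\pi\rhd\lambda$ and $c_{\lambda\pi}\neq0$, then $\pi$ arises from $\lambda$ by moving a hook to a later position. Hence $\sigma(\pi)\geq\sigma(\mu)$. So for any field over which the column of $\mu$ equals that over $\mathbb C$, the Jantzen--Schaper sum for $\lambda$ reduces to $c_{\lambda\mu}$, and this must vanish. Over $\mathbb C$ this shows that the two signs are opposite, so $c_{\lambda\mu}=\pm(\varphi(k)-\varphi(1))$.

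Let $p$ be a prime dividing $k$. Since $e$ is prime, some field of characteristic $p$ contains an element $q$ of quantum characteristic $e$. Over that field $c_{\lambda\mu}\neq0$, so the column of $\mu$ differs from that over $\mathbb C$.
\end{proof}

\begin{thebibliography}{CMT17}

\bibitem[BK09]{BK} J.~Brundan and A.~Kleshchev, Graded decomposition numbers for cyclotomic Hecke algebras, \emph{Adv. Math.} 222 (2009), 1883--1942.

\bibitem[CMT17]{CMT} J.~Chuang, H.~Miyachi and K.~M.~Tan, Parallelotope tilings and $q$-decomposition numbers, \emph{Adv. Math.} 321 (2017), 80--159.

\bibitem[CT02]{CT} J.~Chuang and K.~M.~Tan, Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module, \emph{J. Algebra} 248 (2002), 765--779.

\bibitem[GW15]{GW} E.~Giannelli and M.~Wildon, Foulkes modules and decomposition numbers of the symmetric group, \emph{J. Pure Appl. Algebra} 219 (2015), 255--276.

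\bibitem[HT26a]{HTa} D.~J.~Hemmer and P.~Turek, New columns in decomposition matrices of symmetric groups for every block, arXiv:2606.28731.

\bibitem[HT26b]{HTb} D.~J.~Hemmer and P.~Turek, Divisible arm lengths, crystal reflections, and enumeration of newly found decomposition columns, arXiv:2606.28305.

\bibitem[Jam90]{Jam} G.~D.~James, The decomposition matrices of $GL_n(q)$ for $n\leq10$, \emph{Proc. London Math. Soc.} (3) 60 (1990), 225--265.

\bibitem[JK81]{JK} G.~D.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem[JLM06]{JLM} G.~D.~James, S.~Lyle and A.~Mathas, Rouquier blocks, \emph{Math. Z.} 252 (2006), 511--531.

\bibitem[JM97]{JM} G.~D.~James and A.~Mathas, A $q$-analogue of the Jantzen--Schaper theorem, \emph{Proc. London Math. Soc.} (3) 74 (1997), 241--274.

\bibitem[LLT96]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, \emph{Comm. Math. Phys.} 181 (1996), 205--263.

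\bibitem[LM02]{LM} B.~Leclerc and H.~Miyachi, Some closed formulas for canonical bases of Fock spaces, \emph{Represent. Theory} 6 (2002), 290--312.

\bibitem[LT96]{LT} B.~Leclerc and J.-Y.~Thibon, Canonical bases of $q$-deformed Fock spaces, \emph{Internat. Math. Res. Notices} (1996), 447--456.

\bibitem[Mat99]{Mat} A.~Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem[Ric96]{Ric} M.~J.~Richards, Some decomposition numbers for Hecke algebras of general linear groups, \emph{Math. Proc. Cambridge Philos. Soc.} 119 (1996), 383--402.

\bibitem[Spe26]{Spe} L.~Speyer, The minimal counterexample to James's conjecture, arXiv:2601.08218.

\bibitem[Tur25]{Tur} P.~Turek, Mullineux map: $d$-balanced partitions and $d$-runner matrices, arXiv:2504.03864.

\bibitem[VV99]{VV} M.~Varagnolo and E.~Vasserot, On the decomposition matrices of the quantized Schur algebra, \emph{Duke Math. J.} 100 (1999), 267--297.

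\bibitem[Wil17]{Wil} G.~Williamson, Schubert calculus and torsion explosion, \emph{J. Amer. Math. Soc.} 30 (2017), 1023--1046.

\end{thebibliography}

\end{document}
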